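\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\cm}{\,\mathrm{cm}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\SI}{\sigma_{\rm SI}}

\title{Screening Direct Detection with a Band of Singlets\\ in $\mathbb Z_3$ Higgs Portal Scalar Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multipartite Higgs portal models can escape direct detection when a second scalar is nearly degenerate with the dark matter or has nearly twice its mass. Otherwise the couplings that drive freeze-out bring back nucleon scattering at one loop. We show that both limitations can be removed within the same class of $\mathbb Z_3$ singlet models. The dark matter is coupled to one end of a chain of $n$ singlets and the Higgs to the other. If the annihilation threshold lies inside the mass band of the chain, the semi-annihilation cross section has a lower bound that does not depend on $n$ or on the positions of the individual masses. Nucleon scattering probes the chain only at spacelike momenta. Its amplitude is finite and falls exponentially with $n$ at every loop order, down to a small symmetry-protected remainder. We bound the relic density without assuming kinetic equilibrium and show that the electroweak vacuum is the global minimum. For a $400$ GeV thermal relic with no mass coincidence, the one-loop cross section is below $3\times10^{-52}$, $9\times10^{-59}$ and $6\times10^{-66}\cm^2$ for $n=3$, $6$ and $10$. Benchmarks cover masses from $0.2$ to $1$ TeV.
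\end{abstract}

%=====================================================
\section{Introduction}
\label{sec:intro}

Thermal freeze-out accounts for the dark matter (DM) density, $\Omega h^2\simeq0.12$ \cite{Planck}, with a reaction of weak strength. In the simplest example, a singlet scalar coupled to the Standard Model (SM) Higgs doublet, the same coupling makes the DM scatter on nuclei \cite{Cline}. The LZ limit on the spin-independent cross section $\SI$ has reached $2.2\times10^{-48}\cm^2$ at $40$ GeV \cite{LZ}. Searches are approaching the neutrino fog, whose boundary for xenon lies above $10^{-49}\cm^2$ at the masses of interest here \cite{OHare}.

Bhattacharya, Ghosh, Maity and Ray \cite{BGMR} asked how far this link can be loosened by adding more singlets, all charged under the stabilizing symmetry. A $\mathbb Z_3$ symmetry allows semi-annihilation \cite{DT,BKPR}. With two $\mathbb Z_3$ scalars they found that the tree-level $\SI$ can be lowered to the neutrino floor in two regions. Co-annihilation operates at $m_2\simeq m_1$ and resonant semi-annihilation at $m_2\simeq2m_1$. They expected further scalars to help by supplying more copies of these channels.

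Other work has weakened the link in different ways. Casas et al.\ \cite{Casas} included the one-loop terms for two real singlets. Guo, Kang and Zhang \cite{GKZ} avoided a mass coincidence by letting the DM semi-annihilate into a heavier companion and a Higgs boson. This is the closest precursor of our model. The DM portal is there set to zero by hand, and we find in section~\ref{sec:two} that a sizeable one-loop amplitude remains. The pseudo-Goldstone cancellation \cite{GLT} also stops at one loop \cite{Azevedo,IT}. Recently Panizzi \cite{Panizzi} removed the tree-level and one-loop Higgs terms through a boundary condition on the running portal, using mediators with further quantum numbers. One can make $\SI$ arbitrarily small by leaving this framework, for example with a light unstable neutral mediator \cite{PRV} or with DM produced in late decays \cite{FRT}.

In this paper we stay in the class of Ref.~\cite{BGMR}. The theory is renormalizable, every new field is a $\mathbb Z_3$-charged singlet with no vacuum value, and the DM is the lightest of them and freezes out through its own reactions. We obtain three results.
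\begin{itemize}
\item The mass coincidences are replaced by inequalities. It is enough that twice the DM mass lies inside a broad band of singlet masses.
\item The DM has no Higgs portal coupling at any renormalization scale. Its nucleon amplitude is finite and calculable.
\item Added singlets suppress this amplitude exponentially at every loop order, while the lower bound on the semi-annihilation rate stays fixed.
\end{itemize}
Several ingredients are borrowed. Chains of fields are familiar from deconstruction and clockwork models \cite{ACG,GM,HTT}. Arkani-Hamed, Grossman and Schmaltz \cite{AGS} showed that separation in an extra dimension damps $t$-channel but not $s$-channel exchange. Towers of neutral mediators have been applied to DM in Refs.~\cite{vHM,Rizzo,BFT}, and finite loops between separated boundaries appear in Ref.~\cite{DiMauro}. The radiative stability of decoupled sectors is explained in Ref.~\cite{Foot}. What we add is the use of a band of charged singlets to separate semi-annihilation from scattering, with bounds on both that hold for every length of the chain.

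Section~\ref{sec:two} examines two-scalar models at one loop. Section~\ref{sec:chain} introduces the chain and treats its relic density, direct detection and benchmarks. Section~\ref{sec:vac} covers vacuum stability and unitarity, and section~\ref{sec:concl} concludes. All numbers are evaluations of closed formulas, and no numerical scan is used.

%=====================================================
\section{Two Particles under $\mathbb Z_3$: the One-Loop Obstruction}
\label{sec:two}

We write $\mathcal O=H^\dagger H-v^2/2$, with $v=246$ GeV and $m_h=125$ GeV. A complex DM field $\phi$ of mass $m\gg m_N$ with an effective coupling $\lambda_{\rm eff}|\phi|^2\mathcal O$ has \cite{Cline}
\begin{equation}
\SI=\frac{\lambda_{\rm eff}^2f_N^2m_N^4}{4\pi m_h^4m^2}
\simeq9\times10^{-39}\cm^2\;\lambda_{\rm eff}^2\Big(\frac{\rm GeV}{m}\Big)^2,\qquad f_N=0.3 .
\label{eq:SI}
\end{equation}
In Ref.~\cite{BGMR} the DM portal $\lambda_{1h}$ is a free parameter, taken as low as $10^{-3}$. It is not protected, because the off-diagonal portal $\lambda_{12h}$ adds $4\lambda_{12h}^2/16\pi^2$ to its beta function. For the range $0.1\le\lambda_{12h}\le1$ of the general scan there, this is $3\times10^{-4}$ to $3\times10^{-2}$ per $e$-fold of scale.

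The companion model \cite{GKZ} uses instead the interactions $\frac\mu2(\phi^2\psi+\hc)+\lambda|\psi|^2\mathcal O$. Let $\beta_f=2|\vec p_h|/\sqrt s$ be the phase space factor of $\phi\phi\to\psi^*h$. The threshold cross section and the triangle with one $\phi$ and two $\psi$ lines are
\begin{equation}
\sigma v_r=\frac{\mu^2\lambda^2v^2\beta_f}{32\pi m^2(4m^2-m_\psi^2)^2},\qquad
\lambda_{\rm eff}=\frac{\mu^2\lambda}{16\pi^2}\int_0^1\frac{z\,dz}{z\,m_\psi^2+(1-z)^2m^2}.
\end{equation}
Standard freeze-out needs $\sigma v_r\simeq8\times10^{-9}\GeV^{-2}$. For $m=400$ GeV and $m_\psi=560$ GeV this fixes $\mu^2\lambda^2\simeq3.3\,m^2$, and the integral equals $0.35/m^2$. Hence
\begin{equation}
\SI\simeq3\times10^{-48}\cm^2/\lambda^2 ,
\label{eq:comp}
\end{equation}
even with no tree-level portal. The reason is that one propagator controls both processes, and its values at $s=4m^2$ and at $s\le0$ are similar. We now replace it by a propagator for which they are very different.

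%=====================================================
\section{$N$-Scalar $\mathbb Z_3$ Model: Semi-Annihilation through a Band}
\label{sec:chain}

Take complex singlets $\phi,\ \chi_1,\dots,\chi_n,\ \psi$ with $n\ge2$, all with the same $\mathbb Z_3$ charge. The potential is
\begin{align}
V={}&m^2|\phi|^2+\lambda_\phi|\phi|^4+\frac\mu2(\phi^2\chi_1+\hc)\nonumber\\
&+M^2\sum_{j=1}^n|\chi_j|^2-w\sum_{j=1}^{n-1}(\chi_j^*\chi_{j+1}+\hc)\label{eq:V}\\
&+m_\psi^2|\psi|^2+\lambda|\psi+\chi_n|^2\mathcal O+\lambda'|\psi+\chi_n|^4+\lambda_H\mathcal O^2
+\epsilon(\phi^*\psi+\hc),\nonumber
\end{align}
with positive parameters. We call the first line the left end of the chain and the third line, together with the SM, the right end. The squared masses of the chain are $M^2-2w\cos\frac{j\pi}{n+1}$, and they lie in a band with edges $m_\pm^2=M^2\pm2w$. We require
\begin{equation}
m<m_\psi<m_-<2m,\qquad m_+>2.2\,m,\qquad m_\psi+m_h<2m .
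\label{eq:order}
\end{equation}
Thus $\phi$ is the DM and $\psi$ is the next-to-lightest singlet (NLSP). The number $2.2$ leaves room for thermal motion.

At $\epsilon=0$ there is a $U(1)$ symmetry under which $\phi$ has charge $1$ and the other singlets have charge $-2$. A small $\epsilon$ breaks it to $\mathbb Z_3$ and is technically natural. Its only purpose is to let $\psi$ decay, through the mixing angle $\theta=\epsilon/(m_\psi^2-m^2)$.

The absence of $|\phi|^2H^\dagger H$ from Eq.~\eqref{eq:V} is stable to all orders. In minimal subtraction the beta functions of dimensionless couplings do not depend on $\mu$, $w$, $\epsilon$ or the masses. With those set to zero, the theory splits into a $|\phi|^4$ model, the SM with one singlet $(\psi+\chi_n)/\sqrt2$, and free fields. No quartic joining these parts can be generated.

The interior of the chain has no interactions, so renormalization affects only the two ends. It can shift the end masses and mix $\psi$ with $\chi_n$. We set these terms to zero to obtain closed formulas. They count as end vertices in section~\ref{sec:DD} and as boundary terms in appendix~\ref{app:chain}, and do not alter the dependence on $n$.

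\subsection{Propagation along the Chain}

Let $\mathcal M^2$ be the mass matrix of the $\chi_j$ and $G(s)=(\mathcal M^2-s)^{-1}$. The leading principal minors $d_j$ of $(\mathcal M^2-s)/w$ obey
\begin{equation}
d_j=\frac{M^2-s}{w}\,d_{j-1}-d_{j-2},\qquad d_0=1,\quad d_{-1}=0 ,
\label{eq:rec}
\end{equation}
and Cramer's rule gives $G_{1n}=1/(w\,d_n)$ and $G_{11}=G_{nn}=d_{n-1}/(w\,d_n)$.

Inside the band put $M^2-s=2w\cos k$. Then $d_n=\sin[(n+1)k]/\sin k$, so for every $n$
\begin{equation}
|G_{1n}(s)|^2\ \ge\ \frac{\sin^2k}{w^2}=\frac{64\,(s-m_-^2)(m_+^2-s)}{(m_+^2-m_-^2)^4}\ \equiv\ B(s).
\label{eq:pass}
\end{equation}
No resonance is needed here. The bound is reached between the poles, and a nearby pole only increases $|G_{1n}|$.

At spacelike $s=-y$ put $M^2+y=2w\cosh\kappa$. Then $d_n=e^{\kappa}d_{n-1}+e^{-n\kappa}$, and therefore
\begin{equation}
0<G_{1n}(-y)\le\frac{e^{-n\kappa}}{w},\qquad
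G_{11}(-y)\le\frac{e^{-\kappa}}{w},\qquad
e^{-\kappa}\le q\equiv\frac{m_+-m_-}{m_++m_-}<1 .
\label{eq:stop}
\end{equation}
We will also use $w/q=(m_++m_-)^2/4$. The chain transmits the momenta that matter for annihilation and attenuates all spacelike momenta by $q$ per site.

\subsection{Relic Density}
\label{sec:relic}

The DM is depleted by $\phi\phi\to\psi^*h$ and its conjugate, followed by the decay of the NLSP to DM and SM particles. The tree amplitude is $\mu\lambda v\,G_{1n}(s)$, which gives
\begin{equation}
\sigma v_r=\frac{\mu^2\lambda^2v^2\,\beta_f(s)\,|G_{1n}(s)|^2}{32\pi E_1E_2}.
\label{eq:sv}
\end{equation}
Consider pairs with $E_1+E_2\le2.2\,m$. They have $4m^2\le s\le4.84\,m^2$ and $4E_1E_2\le4.84\,m^2$. Since $\beta_f$ increases with $s$ and $B$ is concave, every such pair satisfies
\begin{equation}
\sigma v_r\ \ge\ \sigma_0\equiv\frac{\mu^2\lambda^2v^2\,\beta_f(4m^2)}{8\pi\,(2.2\,m)^2}\,\min\{B(4m^2),\,B(4.84\,m^2)\}.
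\label{eq:s0}
\end{equation}

The DM hardly scatters on the plasma, so it may leave kinetic equilibrium early and be heated by its own reactions \cite{Kamada}. The NLSP is long lived and can undo the reaction before it decays. We deal with both effects by bounding the abundance from above.

Let $Y$ and $Z$ be the yields of $\phi$ and $\psi$, including antiparticles, with no asymmetry. Write $x=m/T$ and $r=m_\psi/m$. The NLSP is held at the plasma temperature $T$ by its portal. The Boltzmann equations are
\begin{equation}
\dot Y=-2R+(2\gamma+\Gamma_\psi)Z,\qquad
\dot Z=R-(\gamma+\Gamma_\psi)Z,\qquad
R=\tfrac14\,\hat s\,Y^2\langle\sigma v_r\rangle .
\label{eq:boltz}
\end{equation}
Here $\hat s$ is the entropy density, $\Gamma_\psi$ is the NLSP width and $\gamma$ is the rate of the back reaction per NLSP. The average is over the actual DM distribution.

Three kinds of terms have been left out. The reactions $\psi\psi^*\to{\rm SM}$ and $\phi\psi\to\phi^*h$ only remove particles. Semi-annihilation into a light chain level, which then cascades to $\psi$, only adds to $R$. Reactions that create an extra particle from the plasma, including inverse decay followed by the back reaction, cost an energy of at least $m$. Their rates are of order $Te^{-x}$ or less, which is below $10^{-4}$ of the Hubble rate $\mathcal H$ for $x\ge50$.

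The back reaction is bounded by unitarity, wherever the poles of $G_{1n}$ lie. The process is pure $s$-wave, so for identical particles $\sigma v_r\le8\pi/(m^2v_r)$. Its equilibrium average is at most $8\sqrt{\pi x}/m^2$. Detailed balance, with the equilibrium densities of one charge state, then gives
\begin{equation}
\gamma=\frac{(n_\phi^{\rm eq})^2\langle\sigma v_r\rangle_{\rm eq}}{2\,n_\psi^{\rm eq}}
\ \le\ \frac{\sqrt2}{\pi}\,\frac{T}{r^{3/2}}\;e^{-(2-r)x}.
\label{eq:gamma}
\end{equation}
Choose $x_*\ge50$ such that $\gamma\le\Gamma_\psi/9$ and $\Gamma_\psi\gtrsim10^3\mathcal H$ for $x\ge x_*$. For example, $r\le1.4$ gives $\gamma\le5.1\times10^{-16}m$ at $x\ge50$, so $\Gamma_\psi=10^{-14}m$ allows $x_*=50$. A heavier NLSP only needs a larger $x_*$ or $\Gamma_\psi$. To leading order in $\mathcal H/\Gamma_\psi$ we have $Z=R/(\gamma+\Gamma_\psi)$, and
\begin{equation}
\dot Y=-\frac{\Gamma_\psi}{\Gamma_\psi+\gamma}\,R\ \le\ -0.9\,R\qquad(x\ge x_*).
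\label{eq:Ydot}
\end{equation}

We make one assumption about the DM momenta: for $x\ge x_*$, at least $85\%$ of the pairs have $E_1+E_2\le2.2\,m$. For a Maxwell distribution this holds whenever the DM temperature is below $m/24$, more than twice the plasma temperature. It is a mild requirement. A particle at $m/24$ has mean kinetic energy $0.06\,m$, whereas the recoil in NLSP decay is less than $0.03\,m$ for our benchmarks.

Equations \eqref{eq:s0} and \eqref{eq:Ydot} now give $\frac{d}{dt}Y^{-1}\ge0.19\,\hat s\,\sigma_0$. We integrate from $x_*$ in a radiation-dominated Universe and drop the positive term $1/Y(x_*)$. With the usual normalization \cite{KT},
\begin{equation}
\Omega h^2\ \le\ \frac{1.07\times10^9\GeV^{-1}\;x_*}{\sqrt{g_*}\,M_{\rm Pl}\;0.19\,\sigma_0}
=0.12\,\Big(\frac{x_*}{50}\Big)\frac{2.4\times10^{-8}\GeV^{-2}}{\sigma_0},
\label{eq:Omega}
\end{equation}
where we took $M_{\rm Pl}=1.22\times10^{19}$ GeV and the conservative value $\sqrt{g_*}=8$. The bound does not depend on $n$ or on the history before $x_*$.

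At $\mu=0$ the DM is overabundant unless the NLSP is nearly degenerate with it. In that limit $\phi$ is thermalized by NLSP decays and is depleted only through $\psi\psi^*$ annihilation. The effective cross section is then at most of order $\lambda^2r^3e^{-2(r-1)x}/(32\pi m_\psi^2)$ \cite{GS}. For our benchmarks, which have $r\ge1.25$, this is over a hundred times too small at freeze-out, $x\gtrsim18$. The abundance is continuous in $\mu$. So if Eq.~\eqref{eq:Omega} gives $\Omega h^2\le0.12$ at some $\mu$, the observed value is attained at that $\mu$ or a smaller one.

\subsection{Direct Detection}
\label{sec:DD}

At tree level the DM couples to the Higgs only through its $\psi$ component, so $\lambda_{\rm tree}=\lambda\theta^2$. This is fixed by the chosen NLSP width (appendix~\ref{app:decay}). The elastic amplitude is neutral under the $U(1)$, so every term involving $\epsilon$ is at least of order $\epsilon^2$. We now set $\epsilon=0$ and study the rest.

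\paragraph{One loop.} The coupling at zero momentum transfer is the derivative of the squared DM mass with respect to a constant background $\mathcal O$. The self-energy contains one $\phi$ line and one $G_{11}$ line. The background changes the latter by $-\lambda\,\mathcal O\,G_{1n}^2$. In Euclidean notation,
\begin{equation}
\lambda_{\rm loop}=\mu^2\lambda\int\frac{d^4\ell}{(2\pi)^4}\,\frac{G_{1n}(-\ell^2)^2}{(\ell+p)^2+m^2}.
\end{equation}
With $y=\ell^2$ and $A=y+p^2+m^2$, the angular average of the $\phi$ propagator is $2/(A+\sqrt{A^2-4yp^2})$. Continuing to $p^2=-m^2$ gives
\begin{equation}
\lambda_{\rm loop}=\frac{\mu^2\lambda}{16\pi^2}\int_0^\infty dy\,\frac{2y}{y+\sqrt{y^2+4m^2y}}\;G_{1n}(-y)^2 .
\end{equation}
The first factor of the integrand is at most one. We use Eq.~\eqref{eq:stop} and $dy=2w\sinh\kappa\,d\kappa\le we^\kappa d\kappa$ to find
\begin{equation}
0<\lambda_{\rm loop}\le\frac{\mu^2\lambda}{16\pi^2w}\,\frac{q^{2n-1}}{2n-1}
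\le\frac{\lambda\lambda_\phi}{4\pi^2}\,\frac{q^{2n-2}}{2n-1}.
\label{eq:loop}
\end{equation}
The last step uses $\mu^2\le4\lambda_\phi w/q$, which holds throughout the stable range found in section~\ref{sec:vac}.

\paragraph{Higher orders.} The factor $q^{2n}$ persists in every diagram for forward DM--nucleon scattering. This includes diagrams with several Higgs lines attached to the nucleon. The argument has three steps.

First, each vertex belongs to one end of the chain, and the only line joining the ends is $G_{1n}$. The DM legs attach on the left and the nucleon on the right. The right end conserves the $U(1)$, so the joining lines come in pairs. A connected diagram has at least two.

Second, each vertex contains an even number of $\phi$ fields, so the two DM legs are connected by a path of $\phi$ lines. Route the DM momentum $p=(iE,\vec0)$ along this path. For $E<m$ the denominators on the path have real part $\ell^2+m^2-E^2>0$. No contour has to be deformed as $E\to m$, and all chain lines carry real Euclidean momenta. By Eq.~\eqref{eq:stop} and $e^{-\kappa}/w\le1/(y+m_-^2)$, each joining line obeys
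\begin{equation}
G_{1n}(-y)\le q^{\,n-2}\,\frac{w}{(y+m_-^2)^2}.
\label{eq:line}
\end{equation}

Third, a joining line ends on a $\mu$ vertex. With the bound \eqref{eq:line} it brings a factor $\mu w$, which lowers the degree of divergence by three. No subdiagram containing such a line needs a subtraction. The remaining subdivergences lie within one end and are removed by its counterterms. There the lines $G_{11}$ and $G_{nn}$ are convex combinations of ordinary propagators with masses in $[m_-,m_+]$, so they obey bounds independent of $n$.

By the power counting theorem \cite{Weinberg}, each renormalized diagram is therefore ultraviolet finite and bounded by $q^{2(n-2)}$ times a constant independent of $n$. We have evaluated the constant only at one loop.

\subsection{Benchmarks and Analysis}

We can now state the main result. Suppose that the masses obey Eq.~\eqref{eq:order}, that co-annihilation alone is insufficient, and that the conditions of section~\ref{sec:relic} on $\Gamma_\psi$ and the DM momenta hold. Suppose also that
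\begin{equation}
\sigma_0\big|_{\mu=\mu_{\max}}\ \ge\ 2.4\times10^{-8}\GeV^{-2}\,(x_*/50),
\label{eq:cond}
\end{equation}
with $\mu_{\max}$ given by Eq.~\eqref{eq:mumax}. Then for every $n\ge2$ some $\mu\le\mu_{\max}$ gives the observed relic density in an absolutely stable vacuum, and through one loop
\begin{equation}
\boxed{\ \SI\ \le\ 9\times10^{-39}\cm^2\,\Big(\frac{\rm GeV}{m}\Big)^2
\left[\lambda\theta^2+\frac{\lambda\lambda_\phi}{4\pi^2}\,\frac{q^{2n-2}}{2n-1}\right]^2\ }
\label{eq:main}
\end{equation}
up to relative loop corrections to the $\theta^2$ term. The two terms have the same sign, so no cancellation is involved.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|cccc|c|c|c|c|ccc|}
\hline
&\multicolumn{4}{c|}{masses (GeV)}&&&&&\multicolumn{3}{c|}{upper bound on $\SI$ (cm$^2$)}\\
&$m$&$m_\psi$&$m_-$&$m_+$&$\lambda$&$\Gamma_\psi/m$&$\sigma_0$&$\lambda\theta^2$&$n=3$&$n=6$&$n\ge10$\\
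\hline
A&200&250&300&600&0.3&$10^{-16}$&4.1&$1.1\times10^{-6}$&$9\times10^{-53}$&$3\times10^{-55}$&$3\times10^{-55}$\\
B&400&560&600&1200&1&$10^{-14}$&4.0&$6.1\times10^{-12}$&$3\times10^{-52}$&$9\times10^{-59}$&$6\times10^{-66}$\\
C&700&900&1200&1700&1&$10^{-14}$&3.2&$1.7\times10^{-11}$&$4\times10^{-55}$&$1\times10^{-64}$&$6\times10^{-66}$\\
\hline
D&1000&1300&1500&3000&1&$10^{-14}$&3.5&$2.9\times10^{-11}$&\multicolumn{3}{c|}{$8\times10^{-66}$ for $n\to\infty$}\\
\hline
\end{tabular}
\caption{Benchmarks with $\lambda_\phi=1$ and $x_*=50$. The column $\sigma_0$ is evaluated at $\mu_{\max}$, in units of $10^{-8}\GeV^{-2}$, and must exceed $2.4$. Points A--C hold for every $n\ge2$. Point D uses the long-chain limit, Eq.~\eqref{eq:long}.}
\label{tab:bm}
\end{table}

Table~\ref{tab:bm} lists four examples. Point B has the DM and NLSP masses used in Eq.~\eqref{eq:comp}. With $n=3$ its chain masses are $720$, $949$ and $1132$ GeV, none of them close to $m$ or to $2m=800$ GeV. Even so, $\SI$ is four orders of magnitude below that of the companion model at the same $\lambda$, and well inside the neutrino fog. Each further singlet lowers the loop contribution to $\SI$ by more than $q^{-4}=81$, until the $\theta^2$ term takes over. For comparison, the smallest portal scanned in Ref.~\cite{BGMR} gives $6\times10^{-50}\cm^2$ at this mass.

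The band does not need to be placed accurately. With the other parameters of point B fixed, Eq.~\eqref{eq:cond} holds on the whole rectangle
\begin{equation}
600\GeV\le m_-\le760\GeV,\qquad 920\GeV\le m_+\le1200\GeV .
\end{equation}
To check this, note that $(m_++m_-)^2B(s)$ has a single maximum in either edge, since the stationarity condition is a cubic with one sign change. It is then enough to test the corners, using $c\le0.15$ in Eq.~\eqref{eq:mumax}. The worst is $(760,1200)$ GeV, with $\sigma_0\ge2.5\times10^{-8}\GeV^{-2}$. As $q\le1/3$ on the rectangle, the bounds for point B apply to all of it.

Equation~\eqref{eq:s0} assumes the least favourable position of the poles. In a long chain the thermal spread covers many poles, and the guaranteed rate is larger. Point D uses this to reach $1$ TeV with a band that spans a factor of two in mass.

%=====================================================
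\section{Vacuum Stability and Unitarity Constraints}
\label{sec:vac}

Define $Q=m_\psi^2|\psi|^2+\chi^\dagger\mathcal M^2\chi$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:stop} give
\begin{equation}
|\chi_1|^2\le\frac qw\,Q,\qquad |\psi+\chi_n|^2\le\Big(\frac1{m_\psi^2}+\frac qw\Big)Q .
\end{equation}
Since $\mathcal O\ge-v^2/2$, the portal term is at least $-cQ$, where
\begin{equation}
c=\frac{\lambda v^2}{2}\Big(\frac1{m_\psi^2}+\frac4{(m_++m_-)^2}\Big).
\end{equation}
For $c<1$ and $\epsilon=0$, completing the square in $\sqrt Q$ gives
\begin{align}
V&\ge\lambda_H\mathcal O^2+m^2|\phi|^2+\lambda_\phi|\phi|^4-\mu|\phi|^2\sqrt{qQ/w}+(1-c)Q\nonumber\\
&\ge\lambda_H\mathcal O^2+m^2|\phi|^2+\Big(\lambda_\phi-\frac{\mu^2q}{4w(1-c)}\Big)|\phi|^4 .
\end{align}
The electroweak vacuum is therefore the global minimum of the tree-level potential, for every $n$, whenever
\begin{equation}
\mu^2\le\mu_{\max}^2\equiv(1-c)\,\lambda_\phi\,(m_++m_-)^2 .
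\label{eq:mumax}
\end{equation}
The $\epsilon$ term is at least $-m^2|\phi|^2-\epsilon^2|\psi|^2/m^2$, which shifts $c$ only at order $\theta^2$. Points A--D have $c=0.19$, $0.13$, $0.05$ and $0.02$.

At high energy only the quartics contribute to scattering. The left end gives the amplitude eigenvalues $2\lambda_\phi$ and $4\lambda_\phi$. The right end is the one-singlet model with portal $2\lambda$ and quartic $4\lambda'$, whose largest eigenvalue is \cite{BGMR}
\begin{equation}
8\lambda'+3\lambda_H+\sqrt{8\lambda^2+(8\lambda'-3\lambda_H)^2}.
\end{equation}
For $\lambda,\lambda_\phi\le1$ and $\lambda'\le1/4$ all eigenvalues are below $6$, against the limit $8\pi$. Spacelike exchange through the cubic coupling is no stronger, since $\mu^2G_{11}(-y)\le4\lambda_\phi$. None of these constraints tightens as $n$ grows.

%=====================================================
\section{Conclusions}
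\label{sec:concl}

A multipartite $\mathbb Z_3$ Higgs portal needs neither a degeneracy nor a resonance to hide a thermal relic from direct detection. When the singlets form a chain whose band contains the annihilation threshold, the semi-annihilation rate is bounded below independently of the length of the chain. The loop-induced nucleon amplitude is finite and decreases exponentially with that length at every order. Five singlets in total put points A--C far inside the neutrino fog, and twelve bring points B and C below $10^{-65}\cm^2$. The remainder is set by the NLSP decay and is protected by a $U(1)$ symmetry.

The result has limits. The relic bound is a leading-order one and rests on the stated assumption about DM momenta. It brackets the required $\mu$ but does not determine it. The chain structure is radiatively stable but is not enforced by $\mathbb Z_3$, and the mechanism needs $m>m_h$. With couplings of order one the model is not meant to extend to very high scales.

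Finally, the chain does not screen indirect signals. Semi-annihilation is $s$-wave and continues today, with a rate that depends on how close the nearest pole is to threshold. We have not imposed gamma-ray limits. Searches of the kind studied for the companion model \cite{GKZ,gamma} are the natural test of this scenario.

%=====================================================
\appendix
\section{Widths, Unequal Masses and Long Chains}
\label{app:chain}

Replace $M^2$ at site $j$ by $M^2-w\delta_j$, with $\delta_j$ complex. Inside the band Eq.~\eqref{eq:rec} becomes $d_j=(2\cos k-\delta_j)d_{j-1}-d_{j-2}$. Introduce the norm
\[
\|(u,u')\|^2=|u'-u\cos k|^2+|u|^2\sin^2k .
\]
The unperturbed step $(u,u')\to(2u\cos k-u',u)$ preserves it. The perturbation adds the vector $(-\delta_ju,0)$, whose norm is at most $|\delta_j|\,\|(u,u')\|/\sin k$. Starting from $(1,0)$ we obtain
\begin{equation}
|G_{1n}|\ge\frac{\sin k}{w}\prod_{j=1}^n\Big(1+\frac{|\delta_j|}{\sin k}\Big)^{-1}.
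\label{eq:robust}
\end{equation}
So Eq.~\eqref{eq:pass} survives up to a factor of order one if $\sum_j|\delta_j|\lesssim\sin k$.

The decays of the chain into $\phi\phi$ and $\psi h$ correspond to $\delta_1=i\alpha$ and $\delta_n=i\alpha'$, with
\begin{equation}
\alpha=\frac{\mu^2\sqrt{1-4m^2/s}}{32\pi w},\qquad \alpha'=\frac{\lambda^2v^2\beta_f}{16\pi w}.
\end{equation}
These regulate the poles. By Eq.~\eqref{eq:robust} they lower $\sigma_0$ by less than $20\%$ at points A--C, which still satisfy Eq.~\eqref{eq:cond}.

With these two terms the recursion is solved by
\[
2i\sin k\;d_n=e^{i(n+1)k}P(k)-e^{-i(n+1)k}P(-k),\qquad
P(k)=(1-i\alpha e^{-ik})(1-i\alpha'e^{-ik}).
\]
For $n\to\infty$, any smooth distribution of $s$ averages over the fast phase $(n+1)k$. The average of $|2\sin k\;d_n|^{-2}$ is the inverse of
\[
|P(-k)|^2-|P(k)|^2=4\sin k\,(\alpha+\alpha')(1+\alpha\alpha').
\]
Inserting this in Eq.~\eqref{eq:sv}, we may replace $\sigma_0$ by
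\begin{equation}
\sigma_0^{\infty}=\min_{4m^2\le s\le4.84m^2}\ \frac{2\mu^2\,\alpha'\sin k}{(2.2\,m)^2\,w\,(\alpha+\alpha')(1+\alpha\alpha')}.
\label{eq:long}
\end{equation}
At point D we have $\alpha\le0.049$, $\alpha'\ge4.05\times10^{-4}$ and $\sin k\ge0.876$, which give the value in table~\ref{tab:bm}. The limit is approached when the level spacing, about $2m/n$, is small compared with the DM kinetic energy.

\section{NLSP Decay}
\label{app:decay}

The mixing gives a $\psi\phi^*h$ vertex of size $\lambda\theta v$. Let $\Delta=m_\psi-m$. For $\Delta>m_h$, as at points B--D,
\begin{equation}
\Gamma_\psi=\frac{\lambda^2\theta^2v^2}{16\pi m_\psi^3}\sqrt{\big[m_\psi^2-(m+m_h)^2\big]\big[m_\psi^2-(m-m_h)^2\big]} .
\end{equation}
For $\Delta<m_h$ we keep only $\psi\to\phi\,b\bar b$ and neglect $m_b$ in the kinematics. With $u$ the squared mass of the quark pair,
\begin{align}
\Gamma_\psi&=\frac{3\lambda^2\theta^2m_b^2}{128\pi^3m_\psi^3}\int_0^{\Delta^2}\!du\;
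\frac{u\sqrt{(\Delta^2-u)\,[(m_\psi+m)^2-u]}}{(m_h^2-u)^2}
\ \ge\ \frac{\lambda^2\theta^2m_b^2\,\Delta^5}{80\pi^3m_\psi^2m_h^4}\sqrt{\frac m{m_\psi}} .
\end{align}
With $m_b=3$ GeV, point A has $\Gamma_\psi\ge6\times10^{-8}\lambda^2\theta^2$ GeV. These formulas give the column $\lambda\theta^2$ of table~\ref{tab:bm}. In every case the NLSP lifetime is below $10^{-10}$ s, far shorter than the time of nucleosynthesis.

\end{document}
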